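\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\GG}{\mathcal G}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\TT}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Bgen}{\mathcal B_{gen}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{Regluing graphs of free groups without train tracks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ghosh and Mj that regluing a homogeneous graph of roses by high powers of independent hyperbolic automorphisms produces a hyperbolic group. The proof rests on bounded cancellation and the combination theorem, and it works under a weaker independence hypothesis.
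\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{homogeneous graph of roses} is a finite connected graph of spaces $\pi:\XX\to\GG$ whose vertex and edge spaces are finite connected graphs, and whose edge groups embed with finite index in the adjacent vertex groups. One \emph{reglues} it by twisting an attaching map of each edge by an automorphism of the edge group. The main theorem of Ghosh and Mj \cite{GM} is a criterion for the result to be hyperbolic. It leads to:

\begin{theorem}\label{thm-exist}
A homogeneous graph of roses whose edge groups have rank at least three can be reglued by hyperbolic automorphisms so that its fundamental group becomes hyperbolic.
\end{theorem}

The rank assumption is implicit in \cite{GM}, since there are no hyperbolic automorphisms in rank one or two. Our purpose is to give a short proof of the criterion itself, stated below as Theorem \ref{thm-GM}. To deduce Theorem \ref{thm-exist} one also needs automorphisms to which the criterion applies. This step is not spelled out in \cite{GM}, and we supply it separately in Section \ref{sec-exist}.

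The criterion goes back to Mosher \cite{Mos}, who built hyperbolic surface-by-free groups from a ``3-out-of-4 stretch'' lemma for pseudo-Anosov maps. Min \cite{Min} extended this to graphs of surface groups and asked about free groups. For fully irreducible automorphisms, the free-by-free case is due to Bestvina, Feighn and Handel \cite{BFH97}, with a second proof by Kapovich and Lustig \cite{KL}. Reducible automorphisms were treated by Uyanik \cite{Uya}, Ghosh \cite{Gh}, and Ghosh and G\"ultepe \cite{GG}. These three papers, like \cite{GM}, rely on the completely split train track maps of \cite{FH}. The proof in \cite{GM} also uses legality estimates, the nonattracting subgroup systems and weak attraction theory of \cite{HM}, and the metric bundles of \cite{MS}.

We keep the outline of Mosher and Min: a segment that is not stretched must run along a lamination, and it cannot run along two disjoint ones. What is new is the proof of the stretch lemma, in which two observations replace all of the machinery above. Represent an automorphism by a map $f$ of the vertices of a Cayley tree, and call the tightened forward images of edges \emph{tiles}.
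\begin{enumerate}
\item Any segment $\sigma$ is covered by $|f^{-m}_\#\sigma|$ tiles. So if the tiles of two automorphisms overlap in at most $Q$ edges, then
\[
|\sigma|\le Q\bigl(|f_{1\#}^{-m}\sigma|+|f_{2\#}^{-m}\sigma|\bigr)\qquad\text{for all } m\ge0 .
\]
Thus $\sigma$ cannot shrink much in both directions, and the definition of a hyperbolic automorphism then forces it to grow in one (Proposition \ref{prop-stretch}).
\item By a pigeonhole argument, every minimal set of limits of tiles is an attracting lamination (Proposition \ref{prop-generic}). Hence independence provides the bound $Q$.
\end{enumerate}
Tiles, and the use of bounded cancellation to protect a long leaf segment, come from the train track setting of \cite{BFH97,BFH00}. Laminations defined by iteration without train tracks appear in Mitra's work \cite{Mit}.

\subsection{Regluing}
Edges of $\GG$ are oriented. The edge $e$ has origin $o(e)$ and reverse $\bar e$, so a loop at $v$ gives two edges with origin $v$. We write $F_v$ for the vertex groups, $H_e=H_{\bar e}$ for the edge groups, and $\iota_e:H_e\to F_{o(e)}$ for the inclusions. A \emph{tuple} $\{\Phi_e\}$ consists of automorphisms $\Phi_e\in\Aut(H_e)$ with $\Phi_{\bar e}=\Phi_e^{-1}$. Exponents $n_e$ always satisfy $n_{\bar e}=n_e$.

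\begin{defn}
The \emph{regluing} of $\XX$ by $\{\Phi_e\}$ is obtained by replacing $\iota_e$ with $\iota_e\circ\Phi_e$ for one edge of each pair $\{e,\bar e\}$. For either choice, the edge $e$ now identifies $\iota_e(\Phi_e h)$ with $\iota_{\bar e}(h)$. The regluing is \emph{hyperbolic} if its universal cover is hyperbolic. It is \emph{rotationless} if the outer classes of the automorphisms used are rotationless in the sense of \cite{FH}.
\end{defn}

The universal cover $\YY$ of a homogeneous graph of roses is a tree of trees over the Bass--Serre tree $\TT$. A \emph{$\rho$-thin triple} $(\sigma_1,\sigma,\sigma_2)$ consists of a geodesic $\sigma$ in a vertex tree and geodesics $\sigma_1,\sigma_2$ in two distinct adjacent vertex trees, such that each endpoint of $\sigma_i$ is within distance $\rho$ in $\YY$ of the corresponding endpoint of $\sigma$. Lengths $|\cdot|$ are measured in the vertex trees. We use the following case of the Bestvina--Feighn combination theorem.

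\begin{theorem}[\cite{BF}]\label{thm-BF}
Suppose that for every $\rho$, all $\rho$-thin triples with $|\sigma|$ sufficiently large satisfy $\max\{|\sigma_1|,|\sigma_2|\}\ge2|\sigma|$. Then $\YY$ is hyperbolic.
\end{theorem}

Indeed, the edge-to-vertex maps are quasi-isometries, and the hypothesis gives the hallways flare condition for hallways of length two. (In \cite{BF} the rungs of a hallway lie in edge spaces. This makes no difference: along longer hallways the factor $2$ iterates and absorbs the change of metric. See also \cite[Section 2]{Min}.)

Roughly, a tuple is \emph{independent} if, at every vertex of $\TT$, the laminations coming from different edges have no asymptotic leaves. The precise condition is recalled after Definition \ref{def-ind}.

\begin{theorem}[{\cite[Theorem 4.3]{GM}}]\label{thm-GM}
For every independent tuple $\{\Phi_e\}$ of hyperbolic automorphisms on a homogeneous graph of roses, there are $k,n\ge1$ such that the regluing by $\{\Phi_e^{kn_e}\}$ is hyperbolic and rotationless whenever all $n_e\ge n$.
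\end{theorem}

We prove slightly more in Theorem \ref{thm-main}. It suffices that the attracting laminations share no generic leaf, and hyperbolicity holds with $k=1$.

\section{Preliminaries on automorphisms of free groups}\label{sec-prelim}

Let $F$ be a finitely generated free group with Cayley tree $T$, and let $H\le F$ have finite index. Write $\|\cdot\|$ for a word length on $H$. We fix a \emph{hyperbolic} automorphism $\Phi$ of $H$. This means \cite{BF} that for some $\mu>1$ and $m\ge1$,
\begin{equation}\label{eq-hyp}
\mu\|u\|\le\max\{\|\Phi^m u\|,\|\Phi^{-m}u\|\}\qquad\text{for all }u\in H .
\end{equation}
No positive power of such a $\Phi$ fixes a nontrivial conjugacy class. This property, condition \eqref{eq-hyp}, and hyperbolicity of the mapping torus are all equivalent \cite{BF,Bri}. As in \cite{GM}, we do not distinguish between them.

\medskip\noindent\textbf{Segments and lines:}
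A \emph{segment} is a geodesic between two vertices of $T$. A \emph{line} is a bi-infinite geodesic, or equivalently an unordered pair of distinct points of $\partial F=\partial H$. The lines containing a given segment form a basic open set in the space of lines.

Since $T/H$ is finite, a sequence of segments with lengths tending to infinity has, after translating its terms by elements of $H$, a subsequence converging to a line. We refer to this as \emph{compactness}. A set of lines is \emph{$H$-minimal} if it is minimal among nonempty closed $H$-invariant sets. As $H$ acts cocompactly on the space of lines, every nonempty closed $H$-invariant set contains an $H$-minimal one.

\medskip\noindent\textbf{A representative:}
Write $F=\bigsqcup_{s\in S}Hs$ with $S$ finite, and define
\[
f(hs)=\Phi(h)s\qquad(h\in H,\ s\in S).
\]
We call $f$ a \emph{representative} of $\Phi$. It is a bijective quasi-isometry of the vertex set of $T$, and $f(hx)=\Phi(h)f(x)$ for $h\in H$. Put $f_\#[x,y]=[f(x),f(y)]$, and define $f_\#$ on lines by the boundary map of $\Phi$. Then $f_\#$ is a bijection on segments and a homeomorphism on lines, and it permutes $H$-orbits.

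\medskip\noindent\textbf{Bounded cancellation \cite{Coo}:}
For each $n\in\Z$, stability of quasigeodesics gives an integer $B$ with the following property. If a segment $\sigma$ lies in a segment or line $\gamma$, then $f^n_\#\sigma$ lies in the $B$-neighbourhood of $f^n_\#\gamma$. Since $T$ is a tree, what remains of $f^n_\#\sigma$ after \emph{trimming} $B$ edges from each end lies in $f^n_\#\gamma$. In particular $|f^n_\#\sigma|\le|f^n_\#\gamma|+2B$.

\medskip\noindent\textbf{Growth of segments:}
The next lemma restates \eqref{eq-hyp} in terms of $f$.

\begin{lemma}[Dichotomy]\label{lem-dich}
There are $c,D>0$ and $\lambda>1$ such that every segment $\sigma$ with $|\sigma|\ge D$ is
\begin{itemize}
\item \emph{forward expanding:} $|f^n_\#\sigma|\ge c\lambda^n|\sigma|$ for all $n\ge0$, or
\item \emph{backward expanding:} $|f^{-n}_\#\sigma|\ge c\lambda^n|\sigma|$ for all $n\ge0$.
\end{itemize}
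\end{lemma}

\begin{proof}
Take $D>\operatorname{diam}S$. If $\sigma=[hs,h's']$ has length at least $D$, then $u=h^{-1}h'\neq1$. The positive integer $|f^n_\#\sigma|$ is the length of $s^{-1}\Phi^n(u)s'$ in $F$. Since $H\to F$ is a quasi-isometry, it agrees with $\|\Phi^nu\|$ up to a bounded factor, uniformly in $\sigma$ and $n\in\Z$.

Suppose that $\|\Phi^mu\|\ge\mu\|u\|$. When \eqref{eq-hyp} is applied to $\Phi^mu$, the maximum cannot be $\|u\|$, so $\|\Phi^{2m}u\|\ge\mu\|\Phi^mu\|$. Inductively, $\|\Phi^{jm}u\|\ge\mu^j\|u\|$ for all $j\ge0$. As $\Phi$ is bi-Lipschitz, $\sigma$ is forward expanding, with $\lambda=\mu^{1/m}$ and a uniform $c$. The other case of \eqref{eq-hyp} is symmetric.
\end{proof}

\noindent\textbf{Attracting laminations:}
Let $V(\sigma)$ be the set of lines containing an $H$-translate of the segment $\sigma$. The $H$-invariant open sets of lines form the \emph{weak topology}. In it, the sets $V(\sigma)$ with $\sigma\subset\ell$ are a neighbourhood basis of $\ell$. Following \cite[Section 3.1]{BFH00}, but working in the tree, we call $\ell$ a \emph{generic leaf} of $\Phi$ if:
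\begin{enumerate}
\item[(G1)] $\ell$ is birecurrent, that is, each ray of $\ell$ contains an $H$-translate of each segment of $\ell$;
\item[(G2)] for some $r\ge1$, there is a weak neighbourhood $V$ of $\ell$ with $f^r_\#V\subset V$ such that the sets $f^{rj}_\#V$, $j\ge1$, form a weak neighbourhood basis of $\ell$;
\item[(G3)] $\ell$ is not the axis of a generator of a rank one free factor of $H$.
\end{enumerate}
The \emph{attracting laminations} of $\Phi$ are the weak closures of its generic leaves. The set $\Bgen(\Phi)$ of generic leaves is $H$-invariant, and it is unchanged when $\Phi$ is replaced by a positive power.

In \cite{GM} this definition is applied to a rotationless power, with $r=1$. The leaves are the same. Indeed, a rotationless automorphism fixes each of its attracting laminations \cite[Lemma 3.30]{FH}, so that $V$ can be replaced by $V\cap f_\#V\cap\dots\cap f^{r-1}_\#V$.

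\section{Tiles, independence and stretching}

\subsection{Tiles and attraction of lines}
We keep the notation of Section \ref{sec-prelim}. A \emph{tile} of $f$ is a segment $f^m_\#E$, where $E$ is an edge of $T$ and $m\ge0$. The set of tiles is $H$-invariant. Let $\Lambda(f)$ be the set of lines each of whose segments lies in a tile. It is closed and $H$-invariant.

We also have $f_\#\Lambda(f)=\Lambda(f)$. To see this, let $\ell\in\Lambda(f)$. Any segment of $f^{\pm1}_\#\ell$ lies in the trimmed image of a long segment of $\ell$. The latter lies in a tile $f^m_\#E$ with $m\ge1$, so the former lies in the tile $f^{m\pm1}_\#E$.

Fix $N\ge1$ with $c\lambda^N\ge3$, put $g=f^N_\#$, and let $B$ be a bounded cancellation constant for both $f^N$ and $f^{-N}$. Fix an integer $R>\max\{D,2B\}$ that exceeds the lengths of all tiles $f^m_\#E$ with $m<N$.

\begin{lemma}[Overlaps double]\label{lem-double}
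If $\ell\in\Lambda(f)$ shares a segment of length $R$ with a line $\ell'$, then $g^j\ell$ shares a segment of length $2^jR$ with $g^j\ell'$, for all $j\ge0$.
\end{lemma}

\begin{proof}
We claim that $|g\sigma|\ge3|\sigma|$ whenever $\sigma$ lies in a tile and $|\sigma|\ge R$. If not, take a counterexample $\sigma\subset f^m_\#E$ with $m$ minimal. Then $m\ge N$, and $|g^{-1}\sigma|\ge3|\sigma|$ by Lemma \ref{lem-dich}. Trimming $g^{-1}\sigma$ gives a segment $\tau\subset f^{m-N}_\#E$ with $|\tau|\ge|\sigma|$. By minimality of $m$, we have $|g\tau|\ge3|\sigma|$. But $\tau\subset g^{-1}\sigma$, so $|g\tau|\le|\sigma|+2B<2|\sigma|$. This contradiction proves the claim.

Now let $\sigma\subset\ell\cap\ell'$ with $|\sigma|\ge R$. Trimming $g\sigma$ gives a segment of $g\ell\cap g\ell'$ of length at least $3|\sigma|-2B\ge2|\sigma|$. Since $g\ell\in\Lambda(f)$, we can repeat.
\end{proof}

\begin{prop}[Minimal sets attract]\label{prop-generic}
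Every line in an $H$-minimal set $M\subset\Lambda(f)$ is a generic leaf of $\Phi$.
\end{prop}

\begin{proof}
We first show that $g^pM=M$ for some $p\ge1$. Each $g^iM$, $i\in\Z$, is an $H$-minimal subset of $\Lambda(f)$. Let $P$ be the number of $H$-orbits of segments of length $R$. For each $j\ge0$, two of the $P+1$ sets $g^{-j}M,\dots,g^{P-j}M$ contain lines sharing a segment of length $R$. By Lemma \ref{lem-double}, two of $M,\dots,g^PM$ contain lines sharing a segment of length $2^jR$. Some pair of indices occurs for infinitely many $j$. The two corresponding sets have a common line by compactness, so they are equal by minimality. This gives $p$.

Fix $\ell\in M$ and a segment $\tau\subset\ell$. The set $M\setminus V(\tau)$ is closed, $H$-invariant and misses $\ell$, so it is empty. By compactness,
\begin{equation}\label{eq-rec}
\text{every long enough segment of a line of $M$ contains an $H$-translate of $\tau$.}
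\end{equation}
This gives (G1).

Next let $V=V(\sigma)$, where $\sigma\subset\ell$ has length $R$. Since $M\subset V$, each $g^{pj}V$ is a weak neighbourhood of $\ell$. By Lemma \ref{lem-double}, each line of $g^{pj}V$ shares a segment of length $2^{pj}R$ with a line of $M$. So \eqref{eq-rec} shows that $g^{pj}V\subset V(\tau)$ for all large $j$. Taking $\tau=\sigma$ gives an iterate that maps $V$ into itself, and letting $\tau$ vary gives (G2).

Finally, suppose that $\ell$ is an axis. Then $H\ell$ is closed, so $M=H\ell$. Hence $\Phi^{Np}$ preserves the conjugacy class of the infinite cyclic stabiliser of $\ell$ in $H$, and $\Phi^{2Np}$ fixes a nontrivial conjugacy class. This is impossible, so (G3) holds.
\end{proof}

\subsection{Independence and stretching}
Return to a homogeneous graph of roses, and let $T_v$ be a Cayley tree of $F_v$. When working at $v=o(e)$, we identify $H_e$ with $\iota_e(H_e)$, so that $\Bgen(\Phi_e)$ is a set of lines of $T_v$. A \emph{direction} at $v$ is a pair $(e,a)$, where $o(e)=v$ and $a$ belongs to a fixed set of representatives for $F_v/H_e$. The directions at $v$ correspond to the edges of $\TT$ at a lift of $v$.

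\begin{defn}\label{def-ind}
A tuple $\{\Phi_e\}$ of hyperbolic automorphisms is \emph{weakly independent} if, at every vertex, the sets $a\cdot\Bgen(\Phi_e)$ attached to distinct directions $(e,a)$ are disjoint.
\end{defn}

This is modelled on Min's hypothesis for surfaces \cite{Min}. \emph{Independence} in the sense of \cite[Definitions 3.4 and 4.2]{GM} asks for more. There $\Bgen(\Phi_e)$ is enlarged by the generic leaves of $\Phi_e^{-1}$ and the singular lines of $\Phi_e^{\pm1}$, and lines attached to distinct directions may not even share an endpoint.\footnote{Condition (A) of \cite{GM} covers directions with the same $e$, and (B) those with different $e$. Condition (A) must be understood to hold at vertices of valence one too. Otherwise a counterexample is the double $F*_HF$ along a proper characteristic subgroup of finite index, reglued by powers of a hyperbolic automorphism of $F$. This group always contains $H\times\Z$.} So an independent tuple is weakly independent.

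For the rest of this section, let $\Phi_1,\Phi_2$ be hyperbolic automorphisms of finite index subgroups $H_1,H_2$ of $F$, with representatives $f_1,f_2$. We assume that
\[
\Bgen(\Phi_1)\cap\Bgen(\Phi_2)=\emptyset .
\]

\begin{lemma}[Bounded overlap]\label{lem-overlap}
There is $Q\ge1$ such that a tile of $f_1$ and a tile of $f_2$ have at most $Q$ edges in common.
\end{lemma}

\begin{proof}
Both families of tiles are invariant under the finite index subgroup $H_0=H_1\cap H_2$. If there is no such $Q$, then $\Lambda(f_1)\cap\Lambda(f_2)$ is nonempty by compactness, so it contains an $H_0$-minimal set $M$. The set $H_iM\subset\Lambda(f_i)$ is closed, being a finite union of translates of $M$. It is $H_i$-minimal, because any nonempty closed $H_i$-invariant subset of it meets $M$ and hence contains $M$. By Proposition \ref{prop-generic}, the lines of $M$ are generic leaves of both $\Phi_1$ and $\Phi_2$, a contradiction.
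\end{proof}

The next proposition takes the place of the 3-out-of-4 stretch lemma.

\begin{prop}[1-out-of-2 stretch]\label{prop-stretch}
For every $A>0$ there are $L$ and $n_0$ with the following property. For each segment $\sigma$ with $|\sigma|\ge L$, there is $i\in\{1,2\}$ such that $|f^{-n}_{i\#}\sigma|\ge A|\sigma|$ for all $n\ge n_0$.
\end{prop}

\begin{proof}
Choose $c,D,\lambda$ so that Lemma \ref{lem-dich} holds for both $f_1$ and $f_2$. Fix $m\ge0$ with $c\lambda^m>2Q$, and put $L=2QD$ and $\tau_i=f^{-m}_{i\#}\sigma$.

As $E$ runs over the edges of $\tau_i$, the tiles $f^m_{i\#}E$ form a path joining the endpoints of $\sigma$. Since $T$ is a tree, they cover $\sigma$. So $\sigma$ can be cut into at most $|\tau_i|$ segments, each lying in a tile of $f_i$. Making the cuts for both $i=1$ and $i=2$ leaves at most $|\tau_1|+|\tau_2|$ pieces. Each has length at most $Q$ by Lemma \ref{lem-overlap}. Hence
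\[
|\sigma|\le Q\,(|\tau_1|+|\tau_2|).
\]
Choose $i$ with $|\tau_i|\ge|\sigma|/(2Q)\ge D$. Then $|f^m_{i\#}\tau_i|=|\sigma|<c\lambda^m|\tau_i|$, so $\tau_i$ is not forward expanding. It is therefore backward expanding, and for $n\ge m$,
\[
|f^{-n}_{i\#}\sigma|=|f^{-(n-m)}_{i\#}\tau_i|\ge\frac{c\lambda^{n-m}}{2Q}\,|\sigma| .
\]
Take $n_0\ge m$ with $c\lambda^{n_0-m}\ge2QA$.
\end{proof}

\section{Hyperbolic regluings}

\subsection{The main theorem}

\begin{theorem}\label{thm-main}
For every weakly independent tuple $\{\Phi_e\}$ of hyperbolic automorphisms on a homogeneous graph of roses, there is $n_0$ such that the regluing by $\{\Phi_e^{n_e}\}$ is hyperbolic whenever all $n_e\ge n_0$.
\end{theorem}

As in \cite{Min}, we check flaring only for hallways of length two. The length threshold in Theorem \ref{thm-BF} may depend on the exponents, so only multiplicative constants need to be fixed in advance.

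\begin{proof}
Hyperbolicity depends only on the fundamental group. We may therefore assume that the vertex spaces are roses, so that the vertex trees are copies of the $T_v$.

\medskip\noindent\textbf{Choosing the exponents:}
For each $e$, extend $\iota_e(h)\mapsto\iota_{\bar e}(h)$ to a quasi-isometry $q_e:T_{o(e)}\to T_{o(\bar e)}$. Let $K$ bound the multiplicative constants of these finitely many maps.

Let $f_e$ be a representative of $\Phi_e$ on $T_{o(e)}$, with transversal $S_e$. For a direction $d=(e,a)$, put $f_d(x)=af_e(a^{-1}x)$. This is the representative, with transversal $aS_e$, of the hyperbolic automorphism $aha^{-1}\mapsto a\Phi_e(h)a^{-1}$ of $aH_ea^{-1}$. Its set of generic leaves is $a\cdot\Bgen(\Phi_e)$. By weak independence, Proposition \ref{prop-stretch} applies to each of the finitely many pairs of distinct directions at a common vertex. Choose $L$ and $n_0$ that work for all these pairs with $A=3K$.

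\medskip\noindent\textbf{Flaring:}
Fix exponents $n_e\ge n_0$, and let $\YY$ be the universal cover of the regluing. Let $(\sigma_1,\sigma,\sigma_2)$ be a $\rho$-thin triple in $\YY$. Below, bounds and $O(1)$ terms may depend on $\YY$ and $\rho$, but not on the triple. After moving endpoints a bounded distance, we may assume that they are vertices. Identify the tree containing $\sigma$ with $T_v$. The trees containing $\sigma_1$ and $\sigma_2$ lie in distinct directions $d_1$ and $d_2$ at $v$.

Write $d_i=(e,a)$. By the definition of the regluing, the tree containing $\sigma_i$ can be identified with $T_{o(\bar e)}$ in such a way that, for all $h\in H_e$, its vertex $\iota_{\bar e}(h)$ is a bounded distance in $\YY$ from the vertex $a\,\iota_e(\Phi_e^{n_e}h)$ of $T_v$. So every vertex $x$ of $T_v$ is a bounded distance from $q_e\bigl(a^{-1}f_{d_i}^{-n_e}(x)\bigr)$. Apply this to the endpoints of $\sigma$. Since vertex trees are uniformly properly embedded in $\YY$, we get
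\[
|\sigma_i|\ge K^{-1}\,|f^{-n_e}_{d_i\#}\sigma|-O(1).
\]
If $|\sigma|\ge L$, Proposition \ref{prop-stretch} now gives $\max\{|\sigma_1|,|\sigma_2|\}\ge3|\sigma|-O(1)$. This is at least $2|\sigma|$ when $|\sigma|$ is large, so $\YY$ is hyperbolic by Theorem \ref{thm-BF}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-GM}]
By \cite[Lemma 4.42]{FH}, there is $k\ge1$ such that the $k$-th power of every outer automorphism of every $H_e$ is rotationless. So the regluing by $\{\Phi_e^{kn_e}\}$ is rotationless. Since independent tuples are weakly independent, Theorem \ref{thm-main} shows that it is hyperbolic when all $n_e\ge n_0$.
\end{proof}

\subsection{Existence of hyperbolic regluings}\label{sec-exist}
It remains to prove Theorem \ref{thm-exist}. Here, and only here, we use two standard facts about fully irreducible automorphisms. First, fully irreducible hyperbolic automorphisms exist in every rank at least three (see \cite{GS,BFH97}). Second, the generic leaves of such an automorphism form a closed set, its stable lamination, and no leaf is carried by a proper free factor \cite[Sections 1 and 2]{BFH97}.

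\begin{proof}[Proof of Theorem \ref{thm-exist}]
Fix a tuple $\{\Phi_e\}$ of fully irreducible hyperbolic automorphisms. We shall find $\theta_e\in\Aut(H_e)$, with $\theta_e$ and $\theta_{\bar e}$ unrelated, such that $\{\Phi_e\}$ is weakly independent once each $\iota_e$ is replaced by $\iota_e\circ\theta_e$. Theorem \ref{thm-main} then shows that the regluing of the original graph of roses by
\[
\Psi_e=\theta_e\,\Phi_e^n\,\theta_{\bar e}^{-1}
\]
is hyperbolic for large $n$. The $\theta_e$ will be Dehn twists that push the leaves towards different axes.

\medskip\noindent\textbf{Choosing axes:}
Let $x,y$ be two members of a basis of $H_e\le F_v$. The element $xy^j$ is primitive in $H_e$. In $T_v$ it has translation length $j\delta+O(1)$, where $\delta$ is that of $y$, and its axis overlaps the axis of $y$ in length at least $j\delta-O(1)$. For large $j$ it has no proper root $z$ in $F_v$. Otherwise the overlap would exceed the sum of the translation lengths of $y$ and $z$, so $y$ would commute with $z$, and hence with $x$.

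We can therefore choose primitive elements $w_e\in H_e$ that are not proper powers in $F_{o(e)}$ and have pairwise distinct translation lengths in the trees $T_{o(e)}$. We also arrange that $w_e$ and $w_{\bar e}$ have different translation lengths in a Cayley tree of $H_e$. The stabiliser in $F_{o(e)}$ of the axis $\alpha_e$ of $w_e$ is $\langle w_e\rangle\le H_e$. So the families of lines $aH_e\alpha_e$ attached to distinct directions $(e,a)$ at $v$ are disjoint. Since these axes lie in finitely many $F_v$-orbits, any two distinct ones have uniformly bounded overlap.

\medskip\noindent\textbf{Twisting:}
Extend $w=w_e$ to a basis $w,x_1,\dots,x_r$ of $H_e$, and read lines as reduced words in this basis. Each $\langle w,x_i\rangle$ is a proper free factor. By compactness, the subwords of generic leaves of $\Phi_e$ that lie in one of these factors have length at most some $b$. For $t>b$ define
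\[
\theta_e(w)=w,\qquad\theta_e(x_i)=w^{it}x_iw^{it}.
\]
Consider a subword $yw^jz$ of a generic leaf, where $y,z\in\{x_1^{\pm1},\dots,x_r^{\pm1}\}$ and possibly $j=0$. If $z=y^{-1}$, then $\theta_e$ leaves the exponent $j$ unchanged. Otherwise it adds a nonzero multiple of $t$ to $j$. Between two consecutive places of the second kind, the word lies in some $\langle w,x_i\rangle$. So the image of a generic leaf is a reduced word that alternates between powers $w^j$ with $|j|\ge t-b$ and words of length at most $b$.

Now pass to $T_v$ by bounded cancellation for $\iota_e$. Each line of $a\cdot\theta_e\Bgen(\Phi_e)$ consists of segments of axes from the family $aH_e\alpha_e$, separated by gaps of length bounded independently of $t$. The lengths of the segments tend to infinity with $t$, uniformly over these lines. For large $t$, a line attached to two distinct directions would force two distinct axes to overlap by more than the bound above. This proves weak independence.

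\medskip
Finally, the same argument, with the same $w_e$ and $w_{\bar e}$, applies to the single loop with vertex and edge group $H_e$ and identity inclusions. Taking first $t$ and then $n$ large, we see that the mapping torus of each $\Psi_e$ is hyperbolic. So the $\Psi_e$ are hyperbolic automorphisms.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} M.~Bestvina and M.~Feighn.
A combination theorem for negatively curved groups.
\emph{J. Differential Geom.}, 35(1):85--101, 1992. Addendum and correction, 43(4):783--788, 1996.

\bibitem{BFH97} M.~Bestvina, M.~Feighn, and M.~Handel.
Laminations, trees, and irreducible automorphisms of free groups.
\emph{Geom. Funct. Anal.}, 7(2):215--244, 1997.

\bibitem{BFH00} M.~Bestvina, M.~Feighn, and M.~Handel.
The Tits alternative for $\mathrm{Out}(F_n)$. I. Dynamics of exponentially-growing automorphisms.
\emph{Ann. of Math. (2)}, 151(2):517--623, 2000.

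\bibitem{Bri} P.~Brinkmann.
Hyperbolic automorphisms of free groups.
\emph{Geom. Funct. Anal.}, 10(5):1071--1089, 2000.

\bibitem{Coo} D.~Cooper.
Automorphisms of free groups have finitely generated fixed point sets.
\emph{J. Algebra}, 111(2):453--456, 1987.

\bibitem{FH} M.~Feighn and M.~Handel.
The recognition theorem for $\mathrm{Out}(F_n)$.
\emph{Groups Geom. Dyn.}, 5(1):39--106, 2011.

\bibitem{GS} S.~M. Gersten and J.~R. Stallings.
Irreducible outer automorphisms of a free group.
\emph{Proc. Amer. Math. Soc.}, 111(2):309--314, 1991.

\bibitem{Gh} P.~Ghosh.
Relative hyperbolicity of free-by-cyclic extensions.
arXiv:1802.08570.

\bibitem{GG} P.~Ghosh and F.~G\"ultepe.
Relative hyperbolicity of free extensions of free groups.
arXiv:2307.09674.

\bibitem{GM} P.~Ghosh and M.~Mj.
Regluing graphs of free groups.
arXiv:2011.01256.

\bibitem{HM} M.~Handel and L.~Mosher.
Subgroup decomposition in $\mathrm{Out}(F_n)$.
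\emph{Mem. Amer. Math. Soc.}, 264(1280), 2020.

\bibitem{KL} I.~Kapovich and M.~Lustig.
Ping-pong and Outer space.
\emph{J. Topol. Anal.}, 2(2):173--201, 2010.

\bibitem{Min} H.~Min.
Hyperbolic graphs of surface groups.
\emph{Algebr. Geom. Topol.}, 11(1):449--476, 2011.

\bibitem{Mit} M.~Mitra.
Ending laminations for hyperbolic group extensions.
\emph{Geom. Funct. Anal.}, 7(2):379--402, 1997.

\bibitem{MS} M.~Mj and P.~Sardar.
A combination theorem for metric bundles.
\emph{Geom. Funct. Anal.}, 22(6):1636--1707, 2012.

\bibitem{Mos} L.~Mosher.
A hyperbolic-by-hyperbolic hyperbolic group.
\emph{Proc. Amer. Math. Soc.}, 125(12):3447--3455, 1997.

\bibitem{Uya} C.~Uyanik.
Hyperbolic extensions of free groups from atoroidal ping-pong.
\emph{Algebr. Geom. Topol.}, 19(3):1385--1411, 2019.

\end{thebibliography}

\end{document}
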